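\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\begin{document}

\begin{center}
{\bf HALF OF THE PRIMES AND A PROBLEM OF ERD\H{O}S AND SUR\'ANYI}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Given $1<a_1<\dots<a_n$, how many members of a block of $a_n$ consecutive integers may be needed to form a product divisible by $a_1\cdots a_n$? Erd\H{o}s and Sur\'anyi showed in 1959 that $(2-o(1))n$ can be necessary, and Erd\H{o}s asked whether $(2+o(1))n$ always suffice. We prove that they do.
\end{abstract}

\section{Introduction}

We write $[m]=\{1,2,\dots,m\}$ and $t^+=\max(t,0)$. The exponent of the prime $p$ in $k$ is $v_p(k)$, and $\Pi(S)$ is the product of the elements of a finite set $S$. An \emph{$m$-block} is a set of $m$ consecutive positive integers. If $A\subseteq[m]$ and $I$ is an $m$-block, then
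\begin{equation}\label{fact}
\Pi(A)\mid m!\mid \Pi(I).
\end{equation}
Let $g(n)$ be the least integer with the following property: for every set $A$ of $n$ integers greater than $1$ and every $(\max A)$-block $I$, there is a set $B\subseteq I$ with $|B|\le g(n)$ and $\Pi(A)\mid\Pi(B)$.

Each element of $A$ has a multiple in $I$, but these multiples may be far from distinct. Van Doorn, Li and Tang \cite{DLT} showed that even a block twice as long may contain only about $2\sqrt n$ of them. Gallai noticed that $g(2)=2$ but $g(3)>3$, and Erd\H{o}s and Sur\'anyi \cite{ES} took up the general case.

\begin{theorem}[Erd\H{o}s, Sur\'anyi, 1959]\label{es}
We have $g(3)=4$. For every $\varepsilon>0$ and all large enough $n$ we have $g(n)>(2-\varepsilon)n$.
\end{theorem}

Erd\H{o}s \cite{E92} asked whether $g(n)\le(2+o(1))n$, or perhaps even $g(n)\le 2n$, and offered a prize for the problem. It is Problem 708 in \cite{Bloom}. We know of no linear upper bound in the refereed literature. We do recall unrefereed notes, circulated online in 2026, which announce $g(n)\le 12n$, together with the bound $2n$ in the case $\max A\ge 8n^3$. We cannot give a precise reference for them, and no proof below depends on them.

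Our main theorem shows that the lower bound in Theorem~\ref{es} is asymptotically sharp.

\begin{theorem}\label{main}
For every $n\ge1$ we have
$$g(n)\le 2n+\pi(3n)-1\le 3n.$$
Consequently $g(n)=(2+o(1))n$.
\end{theorem}

We do not prove the stronger guess $g(n)\le 2n$. However, it holds exactly if elements of $I$ may be used fractionally.

\begin{theorem}\label{frac}
Let $A\subseteq[m]$ and let $I$ be an $m$-block. There are real numbers $0\le x_b\le 1$ $(b\in I)$ such that $\sum_{b\in I}x_b\le 2|A|$ and
\begin{equation}\label{cover}
\sum_{b\in I}x_b\,v_p(b)\ge v_p(\Pi(A))\qquad\text{for every prime }p.
\end{equation}
\end{theorem}

Behind Theorem~\ref{frac} is a comparison between an arbitrary block and the initial one. A \emph{weight} is a function $w:\mathbb Z^+\to[0,\infty)$ with $w(ab)=w(a)+w(b)$ for all $a,b$.

\begin{theorem}\label{convex}
Let $\varphi:[0,\infty)\to[0,\infty)$ be convex with $\varphi(0)=0$. For every weight $w$ and every $m$-block $I$ we have
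$$\sum_{b\in I}\varphi(w(b))\ge 2\sum_{k\le m}\varphi\left(\frac{w(k)}2\right).$$
In particular,
\begin{equation}\label{hinge}
\sum_{b\in I}(w(b)-1)^+\ge\sum_{k\le m}(w(k)-2)^+.
\end{equation}
\end{theorem}

As we remember them, the notes mentioned above also use linear programming duality, and they prove inequalities of the shape \eqref{hinge} with a threshold larger than $2$. Credit for this reduction, and for \eqref{hinge} as a target, belongs to them. The new ingredients here are the proof of Theorem~\ref{convex} and a passage to integer solutions that loses only $o(n)$.

For completeness we also work out the construction of Erd\H{o}s and Sur\'anyi with an explicit error term.

\begin{proposition}\label{lower}
For every $n\ge 1$ we have $g(n)>2n-3\sqrt{2n}-5$. The constant $2$ cannot be lowered in Theorem~\ref{frac} or in \eqref{hinge}.
\end{proposition}

Section 2 treats the fractional problem and contains the proofs of Theorems~\ref{convex} and~\ref{frac}. Theorem~\ref{main} and Proposition~\ref{lower} are proved in Section 3.

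\section{Fractional case}

Group the primes into consecutive pairs
$$\Gamma_1=\{2,3\},\quad \Gamma_2=\{5,7\},\quad \Gamma_3=\{11,13\},\quad\dots$$
For $k>1$ let $\ell(k)$ be the largest $i$ such that $k$ has a prime factor in $\Gamma_i$, and put $\ell(1)=0$. A \emph{half} is a set $R$ of primes containing exactly one member of each pair. Its complement $\overline R$ in the set of primes is also a half. Let $k_R$ be the largest divisor of $k$ composed of primes from $R$, so that $k=k_Rk_{\overline R}$.

In the next two lemmas $R$ is a fixed half, and we write $\Gamma_i=\{r_i,s_i\}$ with $r_i\in R$. Note that $s_{i-1}<r_i$ for $i\ge 2$. For real $y\ge0$, $M>0$ and an integer $i\ge0$, let
\begin{align*}
S_i(y,M)&=|\{e\in\mathbb Z:\ y<e\le y+M,\ \gcd(e,r_1\cdots r_i)=1\}|,\\
\Psi_i(M)&=|\{e\in\mathbb Z^+:\ e\le M,\text{ all prime factors of $e$ lie in }\{s_1,\dots,s_i\}\}|.
\end{align*}
The number $e=1$ is counted by $\Psi_i(M)$ whenever $M\ge1$.

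The first lemma says that the error made in sifting by $R$ is bounded by a count of numbers composed of the other primes. Its proof iterates Buchstab's identity, as in the half-dimensional sieve of Iwaniec \cite{Iw}, but it needs no information on the distribution of primes.

\begin{lemma}\label{sieve}
For all $i\ge0$, $y\ge 0$ and $M>0$ we have
$$S_i(y,M)\ge |\{f\in\mathbb Z^+:\ f\le M,\ \gcd(f,r_1\cdots r_i)=1,\ \ell(f)>i\}|.$$
\end{lemma}

\noindent{\bf Proof of Lemma \ref{sieve}.}
The right-hand side equals $S_i(0,M)-\Psi_i(M)$. Put $\Delta_i(y,M)=S_i(y,M)-S_i(0,M)$. We prove the following two statements together, for all $y\ge 0$, by induction on $i$:
\begin{itemize}
\item[(a)] $\Delta_i(y,M)\ge-\Psi_i(M)$ for all $M>0$;
\item[(b)] $\Delta_i(y,M)\le\Psi_i(M)$ for all $M\ge1$.
\end{itemize}
We always have $\Delta_0(y,M)\in\{0,1\}$, which settles the case $i=0$.

Let $i\ge1$. Sorting the integers not coprime to $r_1\cdots r_i$ by the smallest $r_j$ dividing them, we get
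\begin{equation}\label{buch}
\Delta_i(y,M)=\Delta_0(y,M)-\Delta_0\Big(\frac y{r_1},\frac M{r_1}\Big)-\sum_{j=2}^i\Delta_{j-1}\Big(\frac y{r_j},\frac M{r_j}\Big).
\end{equation}
The first two terms on the right together lie in $\{-1,0,1\}$. Next, sort the integers greater than $1$ counted by $\Psi_i(M)$ by their largest prime factor. Since $s_{j-1}<r_j$, for $M\ge1$ this gives
\begin{equation}\label{psi}
\Psi_i(M)=1+\sum_{j=1}^i\Psi_j\Big(\frac M{s_j}\Big)\ge 1+\sum_{j=2}^i\Psi_{j-1}\Big(\frac M{r_j}\Big).
\end{equation}

Statement (b) follows from \eqref{buch}, \eqref{psi} and (a) for the smaller indices. If $M\ge r_i$, then $M/r_j\ge1$ for every $j\le i$, so (a) follows from \eqref{buch}, \eqref{psi} and (b) for the smaller indices. Finally, let $M<r_i$. Every prime up to $M$ lies in $\Gamma_1\cup\dots\cup\Gamma_i$, hence $S_i(0,M)=\Psi_i(M)$. In this case (a) only says that $S_i(y,M)\ge0$. $\blacksquare$

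\medskip
If $k>1$ has exactly one prime factor $q$ in $\Gamma_{\ell(k)}$, put $k^-=k/q^{v_q(k)}$. For all other $k$, including $k=1$, put $k^-=k$. A function $F$ on $\mathbb Z^+$ is called \emph{monotone} if $F(d)\le F(e)$ whenever $d\mid e$.

\begin{lemma}\label{dom}
Let $F:\mathbb Z^+\to[0,\infty)$ be monotone. For all $y\ge0$ and $M>0$ we have
$$\sum_{y<e\le y+M}F(e)\ge\sum_{k\le M}F\big((k^-)_R\big).$$
\end{lemma}

\noindent{\bf Proof of Lemma \ref{dom}.}
If $N=q_1\cdots q_t$ with primes $q_1\le\dots\le q_t$, we call $q_1,\ q_1q_2,\ \dots,\ q_1\cdots q_t$ the \emph{prefixes} of $N$. For $d>1$ with largest prime factor $q$, let $c(d)=F(d)-F(d/q)\ge0$. Then
$$F(N)=F(1)+\sum_{d\text{ a prefix of }N}c(d).$$
We have $F(e)\ge F(e_R)$ and $F(1)\ge0$, and the interval $(y,y+M]$ contains at least $\lfloor M\rfloor$ integers. So it suffices to show, for each $d>1$ composed of primes from $R$, that
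\begin{multline}\label{node}
|\{y<e\le y+M:\ d\text{ is a prefix of }e_R\}|\\
\ge|\{k\le M:\ d\text{ is a prefix of }(k^-)_R\}|.
\end{multline}

Let $r_j$ be the largest prime factor of $d$. Then $d$ is a prefix of $e_R$ if and only if $d\mid e$ and $\gcd(e/d,r_1\cdots r_{j-1})=1$. Hence the left-hand side of \eqref{node} is $S_{j-1}(y/d,M/d)$.

Suppose that $d$ is a prefix of $(k^-)_R$, and put $f=k/d$. Then $d$ is also a prefix of $k_R$, so $\gcd(f,r_1\cdots r_{j-1})=1$. We claim that $\ell(f)\ge j$. If $\ell(k)>j$, this is clear. If $\ell(k)=j$, then $r_j\mid k^-$ forces $s_j\mid k$, and so $s_j\mid f$. Now \eqref{node} follows from Lemma~\ref{sieve}, applied with $i=j-1$ and with $y/d$, $M/d$ in place of $y$, $M$. $\blacksquare$

\medskip
To prove Theorem~\ref{convex} we apply Lemma~\ref{dom} to the multiples of each prime power separately. Roughly speaking, this splits $k$ into the factors $k_R$ and $k_{\overline R}$. The split can fail when the two largest prime factors of $k$ lie in the same half, and averaging over $R$ will repair this.

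\medskip
\noindent{\bf Proof of Theorem \ref{convex}.}
Let $I=\{y+1,\dots,y+m\}$ and write $\Phi(N)=\varphi(w(N))$. By convexity,
\begin{equation}\label{jensen}
\Phi(N_1)+\Phi(N_2)\ge 2\varphi\big(w(N_1N_2)/2\big).
\end{equation}
Let $e_{<p}$ be the largest divisor of $e$ composed of primes less than $p$. For a prime $p$ and $v\ge1$ define
$$F_{p,v}(e)=\Phi(p^ve_{<p})-\Phi(p^{v-1}e_{<p}).$$
Since $\varphi$ is nondecreasing and convex, $F_{p,v}$ is nonnegative and monotone. By telescoping, every $N\in\mathbb Z^+$ satisfies
\begin{equation}\label{tele}
\Phi(N)=\sum_{p^v\mid N}F_{p,v}(N/p^v),
\end{equation}
where the sum runs over all prime powers $p^v>1$ dividing $N$.

Take any half $R$. For a prime $p$, let $R(p)$ be the one of $R$, $\overline R$ that contains $p$. Sum \eqref{tele} over $N\in I$. For each $p^v$, apply Lemma~\ref{dom} to the function $F_{p,v}$, the half $R(p)$ and the interval $(y/p^v,(y+m)/p^v]$. We obtain
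\begin{equation}\label{HR}
\sum_{b\in I}\Phi(b)\ge\sum_{k\le m}H_R(k),\qquad
H_R(k)=\sum_{p^v\mid k}F_{p,v}\Big(\big((k/p^v)^-\big)_{R(p)}\Big).
\end{equation}

Now choose $R$ at random, taking one prime from each pair uniformly and independently. Only finitely many pairs affect the numbers $H_R(k)$ with $k\le m$. By \eqref{HR} it is enough to prove that
\begin{equation}\label{goal}
\mathbb E\,H_R(k)\ge2\varphi(w(k)/2)\qquad\text{for every }k.
\end{equation}

Let $p\in\Gamma_i$ divide $k^-$. Then $k$ has a prime factor other than $p$ in some pair $\Gamma_j$ with $j\ge i$, so $\ell(k/p^v)\ge i$ whenever $p^v\mid k$. Consequently $(k/p^v)^-$ and $k^-$ have the same exponents at all primes of $\Gamma_1\cup\dots\cup\Gamma_{i-1}$. These pairs contain every prime of $R(p)$ that is less than $p$. Therefore the term of $H_R(k)$ belonging to $p^v$ equals $F_{p,v}\big((k^-)_{R(p)}/p^v\big)$. By \eqref{tele}, the primes dividing $k^-$ contribute exactly
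\begin{equation}\label{low}
\Phi\big((k^-)_R\big)+\Phi\big((k^-)_{\overline R}\big)
\end{equation}
to $H_R(k)$. If $k^-=k$, then \eqref{goal} follows from \eqref{jensen}.

Otherwise $k=p^\alpha k_0$, where $k_0=k^-$, $\alpha\ge 1$ and $\ell(k_0)<\ell(p)$. Put $k_1=k_0^-$. The number $(k/p^v)^-$ equals $k_0$ for $1\le v<\alpha$ and $k_1$ for $v=\alpha$, so it is always a multiple of $k_1$. All prime factors of $k_1$ are less than $p$. By monotonicity, the prime $p$ contributes at least
\begin{equation}\label{top}
\sum_{v=1}^\alpha F_{p,v}\big((k_1)_{R(p)}\big)=\Phi\big(p^\alpha(k_1)_{R(p)}\big)-\Phi\big((k_1)_{R(p)}\big)
\end{equation}
to $H_R(k)$. We distinguish two cases.

\begin{enumerate}
\item Let $k_1=k_0$. Adding \eqref{low} and \eqref{top} gives $H_R(k)\ge\Phi(k_R)+\Phi(k_{\overline R})$, and \eqref{goal} again follows from \eqref{jensen}.

\item Let $k_0=q^\beta k_1$, where $q$ is a prime, $\beta\ge1$ and $\ell(k_1)<\ell(q)<\ell(p)$. Condition on the choices made in the first $\ell(k_1)$ pairs. This fixes $u=(k_1)_R$ and $u'=(k_1)_{\overline R}$. Adding \eqref{low} and \eqref{top}, we get
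\begin{align*}
H_R(k)\ge\Phi(u)+\Phi(u')&+\Phi\big(q^\beta(k_1)_{R(q)}\big)-\Phi\big((k_1)_{R(q)}\big)\\
&+\Phi\big(p^\alpha(k_1)_{R(p)}\big)-\Phi\big((k_1)_{R(p)}\big).
\end{align*}
The events $q\in R$ and $p\in R$ both still have probability $1/2$. The half $R(q)$ is $R$ if the first occurs and $\overline R$ if not, and similarly for $R(p)$. So the conditional expectation of the right-hand side is
$$\frac12\Big(\Phi(p^\alpha u)+\Phi(q^\beta u')\Big)+\frac12\Big(\Phi(p^\alpha u')+\Phi(q^\beta u)\Big).$$
In each bracket the two arguments multiply to $k$. Hence \eqref{jensen} gives \eqref{goal}.
\end{enumerate}
This proves the first statement. Taking $\varphi(t)=(t-1)^+$ yields \eqref{hinge}. $\blacksquare$

\medskip
\noindent{\bf Proof of Theorem \ref{frac}.}
Let $Q$ be the set of primes dividing $\Pi(A)$. Consider the linear program that minimizes $\sum_{b\in I}x_b$ subject to $0\le x_b\le1$ and to \eqref{cover} for $p\in Q$. By \eqref{fact}, the choice $x_b=1$ for all $b$ is feasible. By the duality theorem (see \cite{Sch}), the minimum equals the maximum of
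$$\sum_{p\in Q}w_p\,v_p(\Pi(A))-\sum_{b\in I}z_b$$
over all $w_p\ge0$ and $z_b\ge0$ that satisfy $\sum_{p\in Q}w_pv_p(b)-z_b\le1$ for every $b\in I$.

For such numbers, $w(k)=\sum_{p\in Q}w_pv_p(k)$ is a weight and $z_b\ge(w(b)-1)^+$. By \eqref{hinge}, the dual objective is therefore at most
$$\sum_{a\in A}w(a)-\sum_{b\in I}(w(b)-1)^+\le 2|A|+\sum_{k\le m}(w(k)-2)^+-\sum_{b\in I}(w(b)-1)^+\le2|A|.\quad\blacksquare$$

\section{Integer case}

We begin with the standard rounding of a vertex of a polytope.

\begin{lemma}\label{round}
Let $A\subseteq[m]$ and let $I$ be an $m$-block. Suppose that $\Pi(A)$ has at most $t$ distinct prime factors, where $t\ge1$ is an integer. Then there is a set $B\subseteq I$ with $\Pi(A)\mid\Pi(B)$ and $|B|\le2|A|+t-1$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{round}.}
The linear program in the proof of Theorem~\ref{frac} attains its minimum at a vertex $(x_b)$ of its feasible region. At a vertex, $m$ linearly independent constraints hold with equality, and at most $t$ of them are of the form \eqref{cover}. Hence at most $t$ coordinates lie strictly between $0$ and $1$.

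Let $B=\{b\in I:\ x_b>0\}$. Then $\Pi(A)\mid\Pi(B)$ by \eqref{cover}, and
$$|B|=\sum_{b\in I}x_b+\sum_{b\in B}(1-x_b)<2|A|+t.\quad\blacksquare$$

\medskip
Lemma~\ref{round} is too weak on its own, since $\Pi(A)$ may have many more than $|A|$ prime factors. We therefore set aside the elements of $A$ that are products of two members of $P\cup X$, where $P$ is the set of primes and $X$ is an initial segment of the integers. Multiplicative bases of this form go back to Erd\H{o}s \cite{E38}. Pach and S\'andor \cite[Section 2]{PS} use the same kind of division of a set, into the elements represented by $P\cup X$ and the remaining ones, for sets in which no element divides the product of $h$ others.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
Exactly $n$ integers in $[3n]$ are coprime to $6$, and one of them is $1$. Hence $\pi(3n)\le n+1$, which is the second inequality of the theorem.

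Let $|A|=n$ and $m=\max A$, and let $I$ be an $m$-block. Put
$$P=\{p\le m:\ p\text{ is a prime}\},\qquad X=\{d\in\mathbb Z^+:\ d\le m/(3n)\}.$$
Let $A_1$ consist of those elements of $A$ that are products of two members of $P\cup X$, and let $A_2=A\setminus A_1$. If a prime $p\ge3n$ divides $a\in A$, then $a/p\in X$, so $a\in A_1$. Thus $\Pi(A_2)$ has at most $\pi(3n)$ distinct prime factors. Lemma~\ref{round} gives a set $B_0\subseteq I$ with
$$\Pi(A_2)\mid\Pi(B_0),\qquad |B_0|\le2|A_2|+\pi(3n)-1.$$

Write $\Pi(A_1)=d_1\cdots d_h$, where $h=2|A_1|$ and each $d_j$ lies in $P\cup X$. Put $D_j=\Pi(A_2)\,d_1\cdots d_j$ for $0\le j\le h$. We construct sets $B_j\subseteq I$ with $D_j\mid\Pi(B_j)$ and $|B_j|\le|B_0|+j$.

Suppose that $1\le j\le h$ and that $B_{j-1}$ has been found. Then
$$|B_{j-1}|\le 2n+\pi(3n)-2<3n.$$
If $I\setminus B_{j-1}$ contains a multiple of $d_j$, we add one such multiple to $B_{j-1}$ to obtain $B_j$.

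Otherwise $B_{j-1}$ contains every multiple of $d_j$ in $I$. Each member of $X$ has at least $3n$ multiples in $I$, so $d_j\notin X$. Hence $d_j$ is a prime $p$. By \eqref{fact},
$$v_p(\Pi(B_{j-1}))=v_p(\Pi(I))\ge v_p(\Pi(A))\ge v_p(D_j).$$
Every other prime has the same exponent in $D_j$ as in $D_{j-1}$, so we may take $B_j=B_{j-1}$.

In the end $\Pi(A)=D_h$ divides $\Pi(B_h)$, and $|B_h|\le2n+\pi(3n)-1$. The asymptotic formula follows from $\pi(3n)=O(n/\log n)$ and Theorem~\ref{es}. $\blacksquare$

\medskip
\noindent{\bf Proof of Proposition \ref{lower}.}
Let $t$ be the least positive integer with $\binom t2\ge n$. Then $(t-2)^2<2n$, so $t<\sqrt{2n}+2$. By the Prime Number Theorem there are odd primes $q_1<\dots<q_t$ with $q_t^2<2q_1^2$. Let $A$ consist of any $n$ of the products $q_iq_j$ with $i<j$, and let $m=\max A$.

Choose $y>q_1^2$ with $y\equiv q_i+q_i^2\pmod{q_i^3}$ for every $i$. There are $2q_1^2-1\ge m$ integers $b$ with $|b-y|<q_1^2$. Let $I$ be an $m$-block among them, and consider the weight $w(k)=\sum_{i}v_{q_i}(k)$.

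We have $w(y)=t$. No element $b\ne y$ of $I$ is divisible by two of the $q_i$, since their product would divide $b-y$. The only possible multiples of $q_i^2$ in $I$ are $y-q_i$ and $y-q_i+q_i^2$, and neither is divisible by $q_i^3$. Therefore
$$\sum_{b\in I}(w(b)-1)^+\le(t-1)+2t=3t-1.$$
If the numbers $0\le x_b\le1$ satisfy \eqref{cover}, then
$$2n\le\sum_{b\in I}x_bw(b)\le\sum_{b\in I}x_b+3t-1.$$
Thus $\sum_{b\in I} x_b>2n-3\sqrt{2n}-5$. This proves the claims about $g(n)$ and Theorem~\ref{frac}. Finally, for $c<2$ we have $\sum_{k\le m}(w(k)-c)^+\ge(2-c)n$, which exceeds $3t-1$ when $n$ is large. $\blacksquare$

\section{Questions}

The stronger form of Erd\H{o}s's question remains open.

\begin{problem}
Does $g(n)\le2n$ hold for every $n$?
\end{problem}

\noindent
By Theorem~\ref{frac}, a counterexample could only come from a gap between the integer and the fractional optimum. Even the sign of $g(n)-2n$ is unknown to us for large $n$, as our bounds place this difference between $-O(\sqrt n)$ and $O(n/\log n)$.

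\begin{problem}
Is there a constant $c>0$ such that $g(n)=2n-(c+o(1))\sqrt n$?
\end{problem}

\noindent
One may also allow longer blocks. For an integer $C\ge1$, define $g_C(n)$ in the same way as $g(n)$, but with $(C\max A)$-blocks. Theorem~\ref{main} gives $g_C(n)\le(2+o(1))n$.

\begin{problem}
Is $g_C(n)=(2+o(1))n$ for every fixed $C$?
\end{problem}

\end{document}
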